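\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}[1]{\mathsf{w}_{#1}}
\newcommand{\x}[1]{\mathsf{x}_{#1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\barw}{\overline w}
\newcommand{\Space}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gi}{\mathcal{C}}
\newcommand{\tmeet}{t_{\mathrm{meet}}}
\newcommand{\tcoal}{t_{\mathrm{coal}}}
\newcommand{\tcons}{\tau_{\mathrm{cons}}}

\begin{document}

\title{Meeting and Consensus Times in Scale-Free Networks\\ with Arbitrary Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the voter model, every vertex of a network repeatedly adopts the opinion of a random neighbor. For power-law networks with exponent $2<\beta<3$, a mean-field computation of Sood and Redner predicts consensus after a time of order $n^{2(\beta-2)/(\beta-1)}$. The computation ignores clustering and bottlenecks, and the known rigorous bounds lose a polynomial factor in geometric models. For hyperbolic random graphs, even the order of the meeting time of two random walks was open, a problem raised by Kiwi, Schepers, and Sylvester.

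We prove that the predicted order is correct regardless of the geometry. Our edge probabilities may depend in any way on random vertex positions, provided that they have Chung-Lu marginals and stay bounded away from zero for pairs of very heavy vertices. In every such model the meeting, coalescence, and consensus times of the giant component are $\Theta(n^2/\sum_v \w v^2)$, where $\w v$ is the weight of $v$. We also obtain the limit law of the consensus time and its predicted dependence on the initial opinions.

The result covers Chung-Lu graphs, geometric inhomogeneous random graphs of every dimension, and non-metric variants. For hyperbolic random graphs with parameter $1/2<\alpha_H<1$, the meeting time has order $n^{2-1/\alpha_H}$.
\end{abstract}

\section{Introduction}

How long does it take a social network to agree? The simplest setting for this question is the \emph{voter model}, in which each vertex, at rate one, copies the opinion of a random neighbor. Tracing opinions backwards in time gives random walks that merge when they meet~\cite{Liggett,AldousFill}. The \emph{consensus time} is therefore tied to two parameters of the random walk: the \emph{meeting time} of two walks, and the \emph{coalescence time} of walks started from all vertices.

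Sood and Redner~\cite{SoodRedner} studied the voter model on networks with heterogeneous degrees $d_v$ in a mean-field approximation. If initially a fraction $\theta$ of the vertices holds one of two opinions, their prediction for the expected consensus time is
\begin{equation}\label{eq:SR}
\frac{(\sum_v d_v)^2}{\sum_v d_v^2}\cdot h(\theta),\qquad h(\theta):=-\theta\ln\theta-(1-\theta)\ln(1-\theta).
\end{equation}
For a power law with exponent $2<\beta<3$ this has order $n^{2(\beta-2)/(\beta-1)}$. A lower bound of this order is easy. The best general upper bound that we know in terms of the degrees is due to Cooper, Els\"asser, Ono, and Radzik~\cite{CEOR}, and it exceeds~\eqref{eq:SR} by a factor of the relaxation time. It confirms the prediction for expanders, and up to logarithms for rapidly mixing graphs. Related results are known for subcritical scale-free graphs~\cite{FernleyOrtgiese}, for a symmetrized dynamics on supercritical ones~\cite{Fernley}, and for the largest component of the Erd\H{o}s-R\'enyi graph~\cite{KPT}. None of these models has an underlying geometry.

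Models with geometry, such as hyperbolic random graphs~\cite{Krioukov} and geometric inhomogeneous random graphs (GIRGs)~\cite{GIRG}, have the clustering and the communities of real networks, and they can be far from expanders. The relaxation time of hyperbolic random graphs is $n^{\beta-2+o(1)}$~\cite{KiwiMitsche}, so the bound of~\cite{CEOR} is off by a polynomial factor. Oliveira's criterion for mean-field behavior~\cite{Oliveira} also fails there, as it needs the product of the mixing time and the largest stationary probability to vanish. Kiwi, Schepers, and Sylvester~\cite{KSS} showed that the maximum hitting time of hyperbolic random graphs is $\Theta(n\log n)$, which bounds the meeting time from above, and they posed the problem of finding the order of the meeting time. To our knowledge, the best bounds on it were
\[
\Omega\big(n^{2(\beta-2)/(\beta-1)}\big)\quad\text{and}\quad O\big(\min\big\{n\log n,\; n^{2(\beta-2)/(\beta-1)+\beta-2+o(1)}\big\}\big),
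\]
which are polynomially far apart for every $2<\beta<3$.

\paragraph{Our Contribution:}
We close this gap up to a constant factor, and we do so for all geometries at once. We work with the augmented Chung-Lu graphs of Bringmann, Keusch, and Lengler~\cite{BKL}, under one natural condition on the heaviest vertices. For every model in this class we show that the meeting, coalescence, and consensus times have the order given by~\eqref{eq:SR}. The dependence on $\theta$ is asymptotically exactly $h(\theta)$. We do not determine the constant prefactor, which we expect to depend on the geometry.

Our method comes from the analysis of average distances in~\cite{BKL}. The key idea there is to use the geometry only through marginal edge probabilities. The ``bulk lemma'' of~\cite{BKL} exposes the light vertices first and tests a set of them against a fresh heavy vertex. The expected number of edges to the set is known, and these edges cannot all be concentrated on a rare position of the heavy vertex, since its degree would then be too large. Hence large sets get attached to heavy vertices. From there, a ``greedy path'' climbs through layers of increasing weight.

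Short paths alone say little about random walks, so we turn both steps into flows of low congestion. Run upwards, these flows bound the relaxation time by roughly $n^{\beta-2}$, which is polynomially smaller than~\eqref{eq:SR}. Flow arguments are classical~\cite{Sinclair}, and flows built from the hyperbolic geometry appear in~\cite{KiwiMitsche,KSS}.

The main difficulty lies elsewhere. Two walks typically meet at a vertex of very high degree, a \emph{hub}. In a clustered network the surroundings of a hub can keep sending a walk back to it. If meetings came in long bursts, then first meetings would be much rarer than~\eqref{eq:SR} suggests. Our ``hub lemma'' (Lemma~\ref{lem:hub}) excludes this by running the layer construction \emph{downwards} from the hubs, at every scale. It bounds the probability of being back at a hub after time $t$ by roughly $t^{-1/(\beta-1)}$, for $t$ up to a power of $n$. This bound is not integrable, but its square is, exactly when $\beta<3$. So while one walk may return many times, two walks rarely return together.

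\paragraph{Organization of the Paper:}
Section~\ref{sec:model} defines the model and states the theorems. Section~\ref{sec:prelim} fixes notation and quotes two tools, and Section~\ref{sec:basic} introduces the weight layers. Section~\ref{sec:flows} contains the two flow arguments, from which we derive the theorems in Section~\ref{sec:meeting}. Section~\ref{sec:examples} treats the standard models, and Section~\ref{sec:conclusion} concludes.

\section{Model and Results}\label{sec:model}

\subsection{Definition of the Model}

We fix $2<\beta<3$. The vertex set is $V=[n]$, and all asymptotics are for $n\to\infty$.

\paragraph{Power law weights:}
Every vertex $v$ has a weight $\w v$. We write $\W:=\sum_v\w v$ and $V_{\ge w}:=\{v\mid \w v\ge w\}$. As in~\cite{BKL}, we require:
\begin{enumerate}[(PL1)]
\item the smallest weight $\w{\min}$ is $\Omega(1)$;
\item for every $\eta>0$ we have $|V_{\ge w}|=O(nw^{1-\beta+\eta})$ for all $w\ge\w{\min}$, and $|V_{\ge w}|=\Omega(nw^{1-\beta-\eta})$ for all $\w{\min}\le w\le\barw$.
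\end{enumerate}
We assume $\barw\ge n^{1/2+\Omega(1)}$. This allows the natural cutoff near $n^{1/(\beta-1)}$ as well as smaller cutoffs.

\paragraph{Random graph model:}
The vertices receive independent, identically distributed positions $\x v$ in an arbitrary probability space $\Space$. Given the positions, each pair $u\neq v$ is an edge of $G=(V,E)$ independently with probability $p_{uv}(\x u,\x v)$. The function $p$ is measurable and symmetric, it may depend on $n$ and on the weights, and it satisfies:
\begin{enumerate}
\item[(EP1)] $\Ex_{\x v}[p_{uv}(\x u,\x v)\mid \x u]=\Theta(\min\{1,\w u\w v/\W\})$, uniformly in $u$, $v$, and $\x u$;
\item[(EP3)] there are constants $c_0,C_0>0$ such that $p_{uv}(\x u,\x v)\ge c_0$ for all positions whenever $\w u\w v\ge C_0n$.
\end{enumerate}

\paragraph{Discussion of the model:}
Condition (EP1) is taken from~\cite{BKL}. Condition (EP3) replaces their condition (EP2), which only asks that vertices of weight at least $\barw$ be adjacent with a certain probability $o(1)$. It holds in Chung-Lu graphs, hyperbolic random graphs, and GIRGs, see Section~\ref{sec:examples}.

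The weaker condition would not suffice here. Take $\w v=(n/v)^{1/(\beta-1)}$ and let $\Space$ consist of two equally likely points. Connect vertices at the same point as in a Chung-Lu graph. Connect vertices at different points if and only if both are among the $n^\delta$ heaviest. This model satisfies the conditions of~\cite{BKL}, but only $n^{2\delta}$ edges join its two halves. Walks started in different halves need time $\Omega(n^{1-2\delta})$ to meet, which exceeds~\eqref{eq:SR} for small $\delta$.

\paragraph{Random walks and voters:}
Let $\Gi$ be the largest component of $G$. Let $P$ be the transition matrix of the simple random walk on $\Gi$, let $\pi$ be its stationary distribution, and put $\Delta:=I-P$. We treat the continuous-time walk $P_t=e^{-t\Delta}$ and the lazy discrete-time walk $P_t=(I-\Delta/2)^t$ together.

For either walk, $\tmeet$ is the expected time until two independent walks occupy the same vertex, maximized over the starting vertices. The same expectation for independent starting vertices drawn from $\pi$ is $t_\pi$. For \emph{coalescing walks}, we start one particle at each vertex of $\Gi$, and particles move independently and merge when they meet. The expected time until one particle is left is $\tcoal$. Clearly $t_\pi\le\tmeet\le\tcoal$.

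The voter model on $\Gi$ runs in continuous time, and $\tcons$ is the first time at which all opinions agree. All these quantities are defined given $G$.

\subsection{Results of this paper}

The time scale in all our results is
\[
N:=\frac{n^2}{\sum_{v\in V}\w v^2}.
\]

\paragraph{Meeting and coalescence:}
Our main theorem determines the three random walk parameters up to constant factors.

\begin{theorem}[Section~\ref{sec:meeting}]\label{thm:main}
There are constants $c,C>0$ such that with probability $1-o(1)$, for both the continuous-time and the lazy walk,
\[
cN\le t_\pi\le\tmeet\le\tcoal\le CN.
\]
\end{theorem}

\paragraph{Consensus:}
By duality, $\Ex[\tcons\mid G]\le\tcoal=O(N)$ for any initial opinions. For random initial opinions we obtain a limit law. Let $(Y_t)$ be the Wright-Fisher diffusion on $[0,1]$, with generator $\frac12y(1-y)\frac{d^2}{dy^2}$, started at $\theta$.

\begin{theorem}[Section~\ref{sec:meeting}]\label{thm:voter}
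Fix $0<\theta<1$ and start the voter model from independent Bernoulli$(\theta)$ opinions. The conditional law of $\tcons/t_\pi$ given $G$ converges in probability to the law of the absorption time of $Y$. Moreover, with probability $1-o(1)$, in continuous time
\[
\Ex[\tcons\mid G]=(2+o(1))\,h(\theta)\,t_\pi=\Theta(N)\qquad\text{and}\qquad \tcoal=(2+o(1))\,t_\pi .
\]
\end{theorem}

\paragraph{Standard models:}
For sampled weights, $N$ is random and we obtain the following. It answers the question of~\cite{KSS}.

\begin{corollary}[Section~\ref{sec:examples}]\label{cor:hrg}
Consider Chung-Lu graphs or GIRGs whose weights are independent Pareto variables with tail $z^{1-\beta}$, or hyperbolic random graphs with $\beta=2\alpha_H+1$. For every $\delta>0$ there is a constant $A$ such that, with probability at least $1-\delta-o(1)$, both $\tmeet$ and $\tcoal$ are within a factor $A$ of $n^{2(\beta-2)/(\beta-1)}$. For hyperbolic random graphs this is $n^{2-1/\alpha_H}$.
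\end{corollary}

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

We write $\Gamma(v)$ for the neighborhood of $v$ and $d_v$ for its degree. The abbreviation \emph{whp} stands for probability $1-n^{-\omega(1)}$. For $f\colon V\to\R$ put
\[
\En(f):=\sum_{\{u,v\}\in E}(f(u)-f(v))^2,\qquad \|f\|^2:=\sum_{v}d_vf(v)^2 .
\]
Functions on $\Gi$ are extended by zero, so $\En(f)=\langle f,\Delta f\rangle$ in the inner product of $\|\cdot\|$. Operator norms refer to this inner product. For the lazy walk, integrals over time are sums over integers. For both walks the spectral theorem gives
\begin{equation}\label{eq:order}
0\preceq P_t\preceq e^{-t\Delta/2}.
\end{equation}

We now fix some constants. Let $b:=\beta-2$ and $\sigma:=(1+b)/2$, so that $b<\sigma<1$. Since we may decrease $\barw$, we assume
\[
\barw=n^{1/2+2\eps},\qquad\text{where } \eps>0 \text{ and } (1+4\eps)(1+b)<2 .
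\]
Put $\kappa:=b(1-b)\eps/100$, choose an integer $K$ with $\sigma^K\le\kappa$, and put $\gamma:=\sigma^K(1-b)/4$. Finally, choose $\eta>0$ with $14K\eta\le\min\{\kappa,\gamma\}$. We take $\eta$ small enough for finitely many further inequalities between exponents, each of which is strict at $\eta=0$. Hidden constants may depend on all these choices. Define
\[
H:=V_{\ge n^{1/2+\eps}},\qquad z_{\max}:=n^{b(1+\eps)/2},\qquad T_0:=\lceil n^{b(1+\eps/2)}\rceil .
\]
The vertices in $H$ are the \emph{hubs}. By (PL2) the largest weight is $\w{\max}=O(n^{1/(1+b-\eta)})$. The choice of $\eps$ thus gives, for large $n$,
\begin{equation}\label{eq:linear}
\w{\max}\cdot z_{\max}^{1+3\eta}\le n\qquad\text{and}\qquad z_{\max}^{1+3\eta}\le\sqrt n .
\end{equation}

\subsection{Tools}

Besides Chernoff bounds we use two published results. Statement numbers for~\cite{BKL} refer to the arXiv version.

\begin{theorem}[Theorem~3.3 in~\cite{BKL}]\label{thm:conc}
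Let $F$ be a function of $m$ independent random variables with values in $[0,M]$, and let $\mathcal B$ be an event. Suppose that $F$ differs by at most $c$ on any two outcomes outside $\mathcal B$ that differ in at most two coordinates. Then for $t\ge2M\Pr[\mathcal B]$,
\[
\Pr[|F-\Ex F|\ge t]\le 2e^{-t^2/(32mc^2)}+(2mM/c+1)\Pr[\mathcal B].
\]
\end{theorem}

\begin{theorem}[Theorems~2.1 and~2.2 in~\cite{CCC}]\label{thm:ccc}
Consider voter models $(\xi_t)$ on a sequence of finite connected graphs, started from independent Bernoulli$(\theta)$ opinions. Suppose that $\sum_v\pi_v^2\to0$ and that the mixing time of the continuous-time walk is $o(t_\pi)$. Then the process $\big(\sum_v\pi_v\,\xi_{t\cdot t_\pi}(v)\big)_{t\ge0}$ converges in distribution to $(Y_t)_{t\ge0}$ in the Skorokhod space.
\end{theorem}

\section{Basic Properties}\label{sec:basic}

With our choice of $\barw$, condition (EP3) implies (EP2) of~\cite{BKL}. We may therefore use the following facts.

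\begin{lemma}[Lemmas 4.1, 4.2, 4.4, Theorem 2.2, and Corollary 6.4 in~\cite{BKL}]\label{lem:facts}\leavevmode
\begin{enumerate}[(i)]
\item $\W=\Theta(n)$, and $\sum_{v\in V_{\ge w}}\w v=O(nw^{-b+\eta})$.
\item Given $\x u$, the edges $\{u,v\}$ appear independently, with probabilities $\Theta(\min\{1,\w u\w v/n\})$.
\item Whp $d_v=O(\w v+\log^2n)$ for all $v$, and $d_v=\Theta(\w v)$ whenever $\w v\ge\log^3n$.
\item Whp $|E|=\Theta(n)$ and $|\Gi|=\Omega(n)$.
\end{enumerate}
\end{lemma}

We first check that the hubs dominate the second moment of the degrees.

\begin{lemma}\label{lem:second}
For large $n$ we have $N\ge n^{b(1+\eps)}$. Whp both $\sum_{v\in H}d_v^2$ and $\sum_{v\in V}d_v^2$ are $\Theta(n^2/N)$.
\end{lemma}
\begin{proof}
A dyadic decomposition and (PL2) give $\sum_{\w v\le y}\w v^2=O(ny^{1-b+\eta})$. For $y=\w{\max}$ this is $O(n^{2/(1+b-\eta)})$. The first claim follows because $2b/(1+b)>b(1+\eps)$.

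For $y=n^{1/2+\eps}$ the bound is polynomially smaller than
\[
\sum_{v\in H}\w v^2\ge\barw^2\,|V_{\ge\barw}|=\Omega(n\barw^{1-b-\eta}),
\]
and so is $n\log^4n$. Now apply Lemma~\ref{lem:facts}~(iii).
\end{proof}

The \emph{layer} at weight $z$ is $L(z):=\{v\mid z\le\w v<z^{1+3\eta}\}$.

\begin{lemma}[Layers]\label{lem:layer}
Let $z\le\barw$ be at least a large constant. Then $|L(z)|\ge nz^{-1-b-2\eta}$. Let $x$ be a vertex with $\w xz^{1+3\eta}\le n$ and $m:=\w xz^{-b-3\eta}\ge1$, and condition on $\x x$. Then $X:=|\Gamma(x)\cap L(z)|$ satisfies $\Ex X\ge4m$ and
\[
\Pr\big[X\notin[m,\,mz^{9\eta}]\big]=O(e^{-\Omega(m)}).
\]
The probability bound remains true if we also condition on the position of one vertex of $L(z)$ and on its edge to $x$.
\end{lemma}
\begin{proof}
By (PL2), $|V_{\ge z}|=\Omega(nz^{-1-b-\eta})$, while $|V_{\ge z^{1+3\eta}}|=O(nz^{-1-b-2\eta})$. Hence for large $z$,
\[
nz^{-1-b-2\eta}\le|L(z)|\le nz^{-1-b+2\eta}.
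\]
By Lemma~\ref{lem:facts}~(ii), $X$ is a sum of independent indicators, with mean between $\Omega(\w xz^{-b-2\eta})$ and $O(\w xz^{-b+5\eta})$. For large $z$ the mean thus lies in $[4m,mz^{9\eta}/4]$. This stays true if two vertices are deleted from $L(z)$, since $|L(z)|=n^{\Omega(1)}$. The Chernoff bounds conclude the proof. The additional conditioning only replaces one indicator by a constant.
\end{proof}

Let $z_{\min}$ be a large constant and let $z_{\min}\le z\le\sqrt{C_0n}$. The \emph{ladder below $z$} consists of the disjoint layers
\[
L_j:=L(z_j),\qquad z_j:=z^{\sigma^j},\qquad 0\le j\le K.
\]
A vertex $x\in L_j$ is \emph{regular} if for each $i\in\{j-1,j+1\}$ with $0\le i\le K$,
\begin{equation}\label{eq:regular}
z_jz_i^{-b}z^{-3\eta}\le|\Gamma(x)\cap L_i|\le z_jz_i^{-b}z^{9\eta}.
\end{equation}
A \emph{descending path} is a path $x_0,\dots,x_j$ with $x_i\in L_i$ for all $i$, where $0\le j\le K$. A vertex $u\in L_0$ is \emph{good} if all descending paths starting at $u$ contain only regular vertices.

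\begin{lemma}[Ladders]\label{lem:ladder}\leavevmode
\begin{enumerate}[(i)]
\item If $z\ge(\log n)^{2/\gamma}$, then whp all vertices of the ladder are regular.
\item For every $u\in L_0$ and every position $\x u$ we have $\Pr[u\text{ is good}\mid\x u]\ge3/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Weights in consecutive layers have product at most $z^{(1+\sigma)(1+3\eta)}\le n$. Moreover, $\sigma-b=(1-b)/2$ implies $z_jz_i^{-b}\ge z^{2\gamma}$ for $i=j\pm1$. So Lemma~\ref{lem:layer} applies with $m\ge z^\gamma$, and a given vertex fails to be regular with probability $O(\exp(-\Omega(z^\gamma)))$. A union bound proves (i).

For (ii), we apply (EP1) along a path, one new vertex at a time. This shows that the expected number of descending paths from $u$ is at most $z^{O(1)}$. Condition on the positions and the edges of one such path. By the last sentence of Lemma~\ref{lem:layer}, its final vertex is still irregular with probability only $O(\exp(-\Omega(z^\gamma)))$. Hence $u$ fails to be good with probability $z^{O(1)}\exp(-\Omega(z^\gamma))$, which is at most $1/4$ if $z_{\min}$ is large.
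\end{proof}

\section{Relaxation Time and Returns to the Hubs}\label{sec:flows}

This section contains all remaining arguments about the random graph. We first route the whole giant component up one ladder, which bounds the relaxation time. Then we route the hubs down many ladders, which bounds the number of joint returns. Both arguments use the following form of the Cauchy-Schwarz inequality: for a vertex $x$, a non-empty set $A\subseteq\Gamma(x)$, and any function $f$,
\begin{equation}\label{eq:step}
f(x)^2\le\frac2{|A|}\sum_{y\in A}\Big((f(x)-f(y))^2+f(y)^2\Big).
\end{equation}

For the next two lemmas we use the ladder below $z=\sqrt{C_0n}$. Put $w:=z_K$, so that $n^{\Omega(1)}\le w\le n^\kappa$, and call a vertex \emph{light} if its weight is less than $w$. Whp all light vertices and all vertices of $L_K$ have degree at most $w^2$.

The bulk lemma of~\cite{BKL} gives each light vertex a short path to a heavier one, but it does not limit how many of these paths share an edge. We therefore apply its test-vertex argument to the parts of a partition.

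\begin{lemma}[Bulk lemma for a partition]\label{lem:bulk}
Whp the light vertices can be partitioned into connected \emph{pieces} of size at most $w^7$, such that every piece is a component of $G$ or is adjacent to a vertex that is not light.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be generated by the positions of the light vertices and the edges among them. For $u\in L_K$ a Chernoff bound gives $\Pr[d_u>w^2]\le2^{-w^2}$. By Markov's inequality, whp
\[
\Pr[d_u>w^2\mid\mathcal F]\le n^{-3}\qquad\text{for all }u\in L_K .
\]
Fix an outcome of $\mathcal F$ with this property in which the light subgraph has maximum degree at most $w^2$.

Every component of the light subgraph with fewer than $w^4$ vertices is a piece, and it trivially has the required property. We split the other components in a standard way (see, e.g.,~\cite{KN}). Root a spanning tree, repeatedly cut off a minimal subtree of descendants with at least $w^4$ vertices, and add the final remainder to an adjacent part. The resulting pieces have between $w^4$ and $w^7$ vertices, and they are determined by $\mathcal F$.

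Let $B$ be such a piece and let $u\in L_K$. We bound the expected number of edges from $u$ to $B$ from below by (EP1), and from above by the degree bound:
\[
\Omega\Big(\frac{w|B|}n\Big)\le\Ex\big[|\Gamma(u)\cap B|\;\big|\;\mathcal F\big]\le w^2\Pr[\Gamma(u)\cap B\neq\emptyset\mid\mathcal F]+n^{-2}.
\]
So $u$ is adjacent to $B$ with conditional probability $\Omega(w^3/n)$. Given $\mathcal F$, these events are independent for the $|L_K|\ge n/w^2$ choices of $u$. Hence $B$ has no neighbor in $L_K$ with probability at most $e^{-\Omega(w)}$, and we finish with a union bound over the pieces.
\end{proof}

\begin{lemma}[Relaxation time]\label{lem:relax}
Whp $H\subseteq\Gi$, and the spectral gap of $\Delta$ is at least $n^{-b-17\kappa}$. Consequently,
\begin{equation}\label{eq:mixed}
|P_t(x,y)/\pi_y-1|\le n^{-2}\qquad\text{for all }x,y\in\Gi\text{ and }t\ge T_0 .
\end{equation}
\end{lemma}
\begin{proof}
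We assume Lemma~\ref{lem:facts}~(iii) and~(iv), Lemma~\ref{lem:ladder}~(i), Lemma~\ref{lem:bulk}, and two more whp events.
\begin{itemize}
\item Any two vertices of $L_0$ have $\Omega(|L_0|)$ common neighbors in $L_0$. This follows from (EP3) and a Chernoff bound, after conditioning on all positions.
\item Every vertex $x$ that is not light has at least $\w x/w$ neighbors in $L_K$. This follows from Lemma~\ref{lem:layer} and~\eqref{eq:linear}.
\end{itemize}
Then all vertices that are not light lie in one component. All other components are pieces, so this component is $\Gi$.

Let $f\colon\Gi\to\R$ satisfy $\sum_{x\in L_0}f(x)=0$. Every function has this property after subtracting a constant, so it suffices to show $\|f\|^2\le n^{b+17\kappa}\En(f)$. Put $Q_j:=z_j^{1+b}\sum_{x\in L_j}f(x)^2$.

We start with the top layer. Averaging over the paths of length two gives $\sum_{x,y\in L_0}(f(x)-f(y))^2=O(\En(f))$. The left-hand side equals $2|L_0|\sum_{x\in L_0}f(x)^2$, and $|L_0|\ge nz^{-1-b-2\eta}$. Therefore $Q_0=O(z^{2\eta}n^b)\,\En(f)$.

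Next we apply~\eqref{eq:step} to each $x\in L_{j+1}$ with $A=\Gamma(x)\cap L_j$, and sum over $x$. By~\eqref{eq:regular},
\[
Q_{j+1}\le2z^{3\eta}(z_jz_{j+1})^b\,\En(f)+2z^{12\eta}Q_j\le2z^{12\eta}\big(n^b\En(f)+Q_j\big).
\]
After $K$ steps we obtain
\[
\sum_{y\in L_K}f(y)^2\le Q_K=O(z^{14K\eta}n^b)\,\En(f)\le n^{b+\kappa}\En(f).
\]

Now we apply~\eqref{eq:step} to each $x\in V_{\ge w}$ with $A=\Gamma(x)\cap L_K$. We have $d_x/|A|=O(w)$, and each $y\in L_K$ has at most $w^2$ neighbors. Hence
\[
\sum_{x\in V_{\ge w}}d_xf(x)^2=O(w)\Big(\En(f)+w^2\sum_{y\in L_K}f(y)^2\Big)=O(w^3n^{b+\kappa})\,\En(f).
\]

Finally, for each piece $B\subseteq\Gi$ choose an edge from $B$ to a vertex $x_B\in V_{\ge w}$. Every $v\in B$ reaches $x_B$ by a path of length at most $w^7$ that uses only this edge and edges inside $B$. Different pieces use different edges. The degrees in a piece sum to at most $w^9$, and a vertex $x$ serves at most $d_x$ pieces. Thus
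\[
\sum_{v\in\Gi\text{ light}}d_vf(v)^2\le2w^{16}\En(f)+2w^9\sum_{x\in V_{\ge w}}d_xf(x)^2 .
\]
Since $w\le n^\kappa$, the last two displays give $\|f\|^2\le n^{b+17\kappa}\En(f)$.

By~\eqref{eq:order}, the left-hand side of~\eqref{eq:mixed} is at most $\exp(-tn^{-b-17\kappa}/2)/\min_v\pi_v$. This is less than $n^{-2}$ for $t\ge T_0$, because $17\kappa<b\eps/2$.
\end{proof}

We turn to the returns. Let $\mathbf 1_H$ denote multiplication by the indicator of $H$, and put
\[
\rho(t):=\|\mathbf 1_HP_t\mathbf 1_H\|\le1 .
\]
In particular, $P_t(v,v)\le\rho(t)$ for every hub $v$.

\begin{lemma}[Hub lemma]\label{lem:hub}
With probability $1-o(1)$ we have $\int_0^{T_0}\rho(t)^2\,dt=O(1)$.
\end{lemma}
\begin{proof}
We first describe the idea. A hub $v$ has about $\w vz^{-b}$ neighbors of weight $z$. By descending the ladder below $z$, each of them can spread a unit of flow over a volume of about $z^{1+b}$, at constant cost and with little overlap. So within time $z^{1+b}$ the walk from $v$ has access to a volume of about $\w vz$, and it is found at $v$ with probability at most about $1/z$.

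Let $\mathcal Z$ be the set of powers of two in $[z_{\min},z_{\max}]$. The two steps of the sketch are the following claims, which we prove afterwards.

\begin{claim}\label{cla:good}
Whp, for every $z\in\mathcal Z$, every hub $v$ has at least $\w vz^{-b-3\eta}$ good neighbors in the top layer of the ladder below $z$.
\end{claim}

\begin{claim}\label{cla:down}
For every $z\in\mathcal Z$ and every function $f$,
\[
\sum_{u\text{ good}}f(u)^2\le(K+1)\big(\En(f)+z^{-1-b+3\kappa}\|f\|^2\big).
\]
\end{claim}

We also need that different hubs share few of these neighbors. Let $u$ have weight at most $z_{\max}^{1+3\eta}$. By Lemma~\ref{lem:facts}, given $\x u$ the number of hubs adjacent to $u$ is a sum of independent indicators with mean
\[
O\big(z_{\max}^{1+3\eta}\,n^{-(1/2+\eps)(b-\eta)}\big)\le n^{-b\eps/3}.
\]
It is thus at least $M:=\lceil6/(b\eps)\rceil$ with probability at most $n^{-2}$. So with probability $1-o(1)$, no such $u$ is adjacent to $M$ hubs.

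Fix $z\in\mathcal Z$. We apply~\eqref{eq:step} to each hub $v$, with $A$ the set of its good neighbors. By Claim~\ref{cla:good} we have $d_v/|A|=O(z^{b+3\eta})$. Summing over $v$ and using Claim~\ref{cla:down}, we obtain for every $f$
\begin{equation}\label{eq:hardy}
\|\mathbf 1_Hf\|^2=O(z^{b+3\eta})\big(\En(f)+z^{-1-b+3\kappa}\|f\|^2\big).
\end{equation}
Let $t\ge z^{1+b}$ and $f=e^{-t\Delta/4}g$. Then $\|f\|\le\|g\|$, and $\En(f)\le\|g\|^2/t$ because $\lambda e^{-t\lambda/2}\le1/t$ for all $\lambda\ge0$. Hence~\eqref{eq:order} and~\eqref{eq:hardy} yield
\[
\rho(t)\le\|\mathbf 1_He^{-t\Delta/2}\mathbf 1_H\|=\|\mathbf 1_He^{-t\Delta/4}\|^2=O(z^{-1+4\kappa}).
\]
For each $t$ we use the largest $z\in\mathcal Z$ with $z^{1+b}\le t$. If there is none, then $t=O(1)$ and we use $\rho(t)\le1$. This gives
\[
\int_0^{T_0}\rho(t)^2dt=O\Big(1+\sum_{z\in\mathcal Z}z^{1+b}\,z^{-2+8\kappa}+T_0\,z_{\max}^{-2+8\kappa}\Big).
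\]
The sum is a convergent geometric series, since $8\kappa<1-b$. The last term is $O(1)$, since $(1+\eps)(1-4\kappa)\ge1+\eps/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:good}]
Fix $z$ and $v$, condition on $\x v$, and put $m:=\w vz^{-b-3\eta}=n^{\Omega(1)}$. By~\eqref{eq:linear}, $v$ is not in the ladder, and Lemma~\ref{lem:layer} applies to $v$ and $L_0$. If $z\ge(\log n)^{2/\gamma}$, then whp all vertices of $L_0$ are good, and Lemma~\ref{lem:layer} gives the bound.

So let $z<(\log n)^{2/\gamma}$, and let $F$ be the number of good neighbors of $v$. Given $\x u$, whether $u$ is good is independent of the edge $\{u,v\}$. Lemmas~\ref{lem:layer} and~\ref{lem:ladder}~(ii) thus give $\Ex F\ge3m$.

We realize each edge by comparing its probability with an independent uniform variable. Each ladder vertex $i$ gets one coordinate, consisting of $\x i$ and the uniform variables for its edges to $v$ and to ladder vertices $j<i$. Changing this coordinate affects only edges at $i$. Let $\mathcal B$ be the event that the subgraph induced by the ladder has a vertex of degree larger than $D:=(\log n)^{5/\gamma}$. Then $\Pr[\mathcal B]=n^{-\omega(1)}$ by Lemma~\ref{lem:facts}~(iii).

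Consider two outcomes outside $\mathcal B$ that differ only in the coordinates of $i$ and $i'$. The contribution of $u$ to $F$ can change only if $u$ has distance at most $K+1$ from $\{i,i'\}$ in one of the two induced subgraphs. So $F$ changes by $O(D^{K+1})$, which is polylogarithmic. Since $m\ge n^{1/2+\eps}/(\log n)^{O(1)}$, Theorem~\ref{thm:conc} with $t=m$ shows that whp $F\ge m$. A union bound over $v$ and $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:down}]
From each good vertex $u=x_0$ we follow a random descending path, choosing $x_{j+1}$ uniformly from $\Gamma(x_j)\cap L_{j+1}$. All visited vertices are regular, so the path reaches $L_K$. Let $\ell_j$ be the maximum, over $y\in L_j$, of the expected number of these paths that visit $y$. Then $\ell_0\le1$, and~\eqref{eq:regular} gives
\[
\ell_{j+1}\le\ell_j\cdot\frac{z_{j+1}z_j^{-b}z^{9\eta}}{z_jz_{j+1}^{-b}z^{-3\eta}}=\ell_j\,(z_{j+1}/z_j)^{1+b}z^{12\eta}.
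\]
The factor on the right is at most $z^{-2\gamma+12\eta}\le1$. Hence every edge is used by at most one path in expectation. Moreover,
\[
\ell_K\le(z_K/z)^{1+b}z^{12K\eta}\le z^{-1-b+3\kappa}.
\]
Each path satisfies
\[
f(u)^2\le(K+1)\Big(\sum_{j<K}(f(x_j)-f(x_{j+1}))^2+f(x_K)^2\Big).
\]
We take expectations, sum over $u$, and use $d_{x_K}\ge1$.
\end{proof}

\section{Meeting, Coalescence, and Consensus}\label{sec:meeting}

From now on we fix a graph for which the conclusions of Lemmas~\ref{lem:facts}, \ref{lem:second}, \ref{lem:relax}, and~\ref{lem:hub} hold. Such a graph occurs with probability $1-o(1)$, and the only remaining randomness is that of the walks. Put $S:=\sum_{v\in\Gi}\pi_v^2$ and $S_H:=\sum_{v\in H}\pi_v^2$. The degrees in $\Gi$ sum to $\Theta(n)$, so
\begin{equation}\label{eq:S}
S_H=\Theta(S)=\Theta(1/N)\qquad\text{and}\qquad T_0/N=n^{-\Omega(1)} .
\end{equation}

The next lemma shows that $k$ particles lose a constant fraction of their number in time about $N/k$. The square-root term is analogous to one in the comparison of meeting and coalescence times by Kanade, Mallmann-Trenn, and Sauerwald~\cite{KMS}.

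\begin{lemma}\label{lem:round}
Start $k\ge2$ coalescing particles at distinct vertices of $\Gi$, and let $T:=\lceil N/k+\sqrt{T_0N}\,\rceil$. By time $T_0+T$ the number of particles has dropped by $\Omega(k)$ in expectation.
\end{lemma}
\begin{proof}
We construct the process from $k$ independent walks. A particle is removed when it meets a particle of smaller index that has not been removed. If two of the walks meet, then at least one of the two particles is removed at or before that time. So the removed particles form a vertex cover of the \emph{meeting graph}, which joins two indices if their walks meet during $[T_0,T_0+T)$.

By~\eqref{eq:mixed}, the joint law of the walks at time $T_0$ is at least $\frac12\pi^{\otimes k}$ pointwise. It therefore suffices to consider stationary walks $X^1,\dots,X^k$ on $[0,T)$, and to show that a minimum vertex cover $U$ of their meeting graph satisfies $\Ex|U|=\Omega(k)$. Put
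\[
Z_{ij}:=\int_{[0,T)}\mathbf 1\{X^i_t=X^j_t\in H\}\,dt,\qquad Z_i:=\sum_{j\ne i}Z_{ij}.
\]
Since $U$ is a cover, $\sum_{i\in U}Z_i\ge\frac12\sum_iZ_i$. Taking expectations and applying Cauchy-Schwarz gives
\begin{equation}\label{eq:cover}
\Ex|U|\ge\frac k4\cdot\frac{(\Ex Z_1)^2}{\Ex[Z_1^2]},\qquad\text{where }\Ex Z_1=(k-1)TS_H .
\end{equation}

For the second moment, stationarity yields $\Ex[Z_{12}^2]\le2T\int_0^TJ_2(t)\,dt$ and, if $k\ge3$, $\Ex[Z_{12}Z_{13}]\le2T\int_0^TJ_3(t)\,dt$, where
\[
J_2(t):=\sum_{u,v\in H}\pi_v^2P_t(v,u)^2,\qquad J_3(t):=\sum_{u,v\in H}\pi_v^2P_t(v,u)\,\pi_u .
\]
For $t\ge T_0$ both are at most $4S^2$, by~\eqref{eq:mixed}. For smaller $t$ consider the matrix $s(v,u):=(\pi_v/\pi_u)^{1/2}P_t(v,u)$, indexed by $H$. It is symmetric and has Euclidean operator norm $\rho(t)$, so each of its rows has Euclidean norm at most $\rho(t)$. Hence
\begin{align*}
J_2(t)&=\sum_{u,v\in H}\pi_u\pi_v\,s(v,u)^2\le\sum_{v\in H}\pi_v^2\sum_{u\in H}s(v,u)^2\le S\rho(t)^2,\\
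J_3(t)&=\sum_{u,v\in H}\pi_u^{3/2}\pi_v^{3/2}s(v,u)\le\rho(t)\sum_{v\in H}\pi_v^3\le S^{3/2}\rho(t).
\end{align*}
The hub lemma gives $\int_0^{T_0}\rho^2=O(1)$, and thus $\int_0^{T_0}\rho=O(\sqrt{T_0})$. Altogether,
\[
\Ex[Z_1^2]=O\big(kTS+k^2T^2S^2+k^2TS^{3/2}\sqrt{T_0}\big).
\]
By~\eqref{eq:S} and the choice of $T$, this is $O((kTS)^2)$. The lemma follows from~\eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start one particle at each vertex and apply Lemma~\ref{lem:round} in successive rounds. Consider a round that begins with a number of particles in $(2^i,2^{i+1}]$. It lasts for time $O(2^{-i}N+\sqrt{T_0N})$, and with probability $\Omega(1)$ it removes $\Omega(2^i)$ particles. So for each $i$ the expected number of such rounds is $O(1)$. Summing over $i$ and using~\eqref{eq:S}, we obtain for every $k\ge1$
\begin{equation}\label{eq:down}
\Ex[\text{time until at most $k$ particles remain}]=O\big(N/k+\sqrt{T_0N}\log n\big)=O(N/k)+o(N).
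\end{equation}
The case $k=1$ is the upper bound.

For the lower bound, take two independent stationary walks. At any fixed time they are together with probability $S$. In continuous time, the expected number of jumps that bring them together is $2S$ per unit time. So for either walk they meet by time $t$ with probability at most $(1+2t)S$. With $t=1/(8S)$ we get $t_\pi=\Omega(1/S)=\Omega(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voter}]
It suffices to prove convergence along an arbitrary sequence of graphs with the properties fixed above. We have $S\to0$, and the mixing time is at most $T_0=o(t_\pi)$ by Theorem~\ref{thm:main}. So Theorem~\ref{thm:ccc} applies.

We measure time in units of $t_\pi$. Let $A_t$ be the number of coalescing particles at time $t$ when we start from all vertices. Let $A^k_t$ be this number when we start from $k$ independent samples from $\pi$. Duality~\cite{Liggett} and Theorem~\ref{thm:ccc} give
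\[
\Pr[\xi_t\equiv1]=\Ex[\theta^{A_t}],\qquad \Ex[\theta^{A_t^k}]=\Ex\Big[\Big(\sum_v\pi_v\xi_t(v)\Big)^k\Big]\longrightarrow\Ex[Y_t^k].
\]
Let $(D_t)$ be the pure death process that starts from infinity and jumps from $k$ to $k-1$ at rate $\binom k2$. It is classical~\cite{Tavare} that $\Pr[Y_t=1]=\Ex[\theta^{D_t}]$, and this is continuous in $t$. We claim that for every $t>0$,
\begin{equation}\label{eq:limit}
\Ex[\theta^{A_t}]\longrightarrow\Pr[Y_t=1].
\end{equation}

Adding particles can only increase the number of particles at later times. Hence the upper limit in~\eqref{eq:limit} is at most $\Ex[Y_t^k]$, which tends to $\Pr[Y_t=1]$ as $k\to\infty$.

For the lower limit fix $0<\delta<t/2$ and $k$. By~\eqref{eq:down}, $\Pr[A_\delta>k]=O(1/(k\delta))+o(1)$. If $A_\delta\le k$, then we add particles until there are $k$ of them, and let them move without merging for another $\delta$ time units. This can only increase the later counts. By~\eqref{eq:mixed}, the resulting positions are within total variation distance $o(1)$ of $\pi^{\otimes k}$. Therefore
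\[
\liminf_{n\to\infty}\Ex[\theta^{A_t}]\ge\Ex[Y_{t-2\delta}^k]-O(1/(k\delta)).
\]
Letting $k\to\infty$ and then $\delta\to0$ proves~\eqref{eq:limit}.

Applying~\eqref{eq:limit} to both opinions shows that the probability of consensus by time $t$ tends to $\Pr[Y_t\in\{0,1\}]$. This is the limit law. Since~\eqref{eq:limit} holds for every $\theta$, we also get $\Pr[A_t=1]\to\Pr[D_t=1]$.

By Markov's inequality and the Markov property, coalescence takes longer than $2j\,\tcoal$ with probability at most $2^{-j}$. By duality the same holds for consensus. As $\tcoal=O(t_\pi)$, both rescaled times are uniformly integrable, and their means converge. The mean absorption time of $Y$ solves $\frac12\theta(1-\theta)g''(\theta)=-1$ with $g(0)=g(1)=0$, so it equals $2h(\theta)$. The mean time for $D$ to reach $1$ is $\sum_{k\ge2}\binom k2^{-1}=2$.
\end{proof}

\section{Example: GIRGs and hyperbolic random graphs}\label{sec:examples}

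\paragraph{Edge probabilities:}
Chung-Lu graphs~\cite{ChungLu} have $p_{uv}=\min\{1,\w u\w v/\W\}$, so (EP1) and (EP3) are immediate. In a GIRG, $\Space$ is the $d$-dimensional unit torus, and for a parameter $\alpha>1$,
\[
p_{uv}=\Theta\Big(\min\Big\{1,\Big(\frac{\w u\w v}{\W\,\mathrm{vol}(\x u,\x v)}\Big)^{\alpha}\Big\}\Big).
\]
Here $\mathrm{vol}(x,y)$ is the volume of the ball around $x$ whose radius is the distance from $x$ to $y$. The distance may be a norm or the non-metric minimum component distance of~\cite{BKL}. In the threshold case $\alpha=\infty$, the probability is $\Theta(1)$ if the ratio in the inner brackets exceeds one constant, and zero if it is below another. Condition (EP1) is verified for these models in~\cite[Section~7]{BKL}. Condition (EP3) holds because $\mathrm{vol}\le1$.

A hyperbolic random graph places $n$ points in a hyperbolic disk of radius $R=2\ln n+O(1)$, with radial density proportional to $\sinh(\alpha_Hr)$. Give a point at radius $r$ the weight $e^{(R-r)/2}$ and use its angle as its position. As shown in~\cite{GIRG}, this yields a one-dimensional GIRG with $\beta=2\alpha_H+1$, both for the threshold model and for temperatures in $(0,1)$. The Poissonized model is covered by conditioning on the number of points.

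\paragraph{Sampled weights:}
It remains to evaluate $N$.

\begin{proof}[Proof of Corollary~\ref{cor:hrg}]
In all three models the weights are independent and bounded below by a positive constant. Their tail is $O(z^{1-\beta})$, and it is $\Theta(z^{1-\beta})$ for $z=o(n)$. By the proof of~\cite[Lemma~4.5]{BKL}, with probability $1-o(1)$ they satisfy (PL1) and (PL2) with $\barw=(n/\log^2n)^{1/(\beta-1)}$. So Theorem~\ref{thm:main} applies conditionally on the weights.

Put $y:=n^{1/(\beta-1)}$ and let $a$ be large. With probability $1-O(a^{1-\beta})$, the largest weight lies in $[y/a,ay]$. Moreover, $\Ex\big[\sum_v\w v^2\mathbf 1\{\w v\le ay\}\big]=O(a^{3-\beta}y^2)$. By Markov's inequality, $\sum_v\w v^2$ lies in $[y^2/a^2,a^2y^2]$ with probability $1-O(a^{1-\beta})$. In this case $N$ is within a factor $a^2$ of $n^2/y^2=n^{2(\beta-2)/(\beta-1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

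In scale-free networks with $2<\beta<3$, the geometry can change the relaxation time by a polynomial factor. Under (EP1) and (EP3), it changes the meeting, coalescence, and consensus times by at most a constant factor. The proof uses $\beta<3$ at two decisive points: the walk mixes before two walks typically meet, and the squared return probabilities of the hubs are integrable.

We have not identified the ratio $t_\pi/N$. It should be governed by the probability that two walks leave a hub without meeting there again, and it would be interesting to compute it for hyperbolic random graphs. Our argument also leaves open the boundary case $\beta=3$.

\end{document}
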